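\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\newcommand{\cO}{\mathcal O}
\newcommand{\ld}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\pf}{\noindent{\bf Proof.}\ }

\begin{document}
\title[WITT-BURNSIDE RINGS AS $\ld$-RINGS]
{WITT-BURNSIDE RINGS, SPECIAL $\ld$-RINGS AND WREATH PRODUCTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the profinite groups $G$ such that the necklace rings of all
open subgroups of $G$ are special $\ld$-rings, functorially in the
coefficient ring. They are the pronilpotent groups which involve no wreath
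product $C_p\wr C_p$. For Witt-Burnside rings over arbitrary commutative
rings, one further condition is necessary and sufficient: $G$ maps onto the
profinite completion of $\Z$. We also prove that the Burnside ring of a
non-nilpotent finite group has no special $\ld$-ring structure of any kind.
As applications, we compute the order of nilpotence of the Frobenius map on
the augmentation ideals of Witt-Burnside rings of pro-$p$ groups, and we
decide when these ideals have divided powers.
\end{abstract}
\maketitle

\section{Introduction}
\renewcommand{\thefootnote}{}
\footnotetext{MSC: 13F35, 19A22, 20E18.
Keywords: Witt-Burnside ring, necklace ring, $\ld$-ring, Frobenius lift.}

Let $A$ be a commutative ring. By a theorem of Grothendieck, the ring
$\W(A)$ of big Witt vectors is a special $\ld$-ring, whose Adams operations
are the Frobenius operators. Dress and Siebeneicher \cite{DS} attached to
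every profinite group $G$ a functor $\W_G$ such that $\W_G(\Z)$ is the
completed Burnside ring $\hat\Omega(G)$. One recovers $\W$ by taking for $G$
the profinite completion $\hat C$ of the infinite cyclic group. Oh \cite{O}
described $\W_G(R)$, for a special $\ld$-ring $R$, as a necklace ring
$Nr_G(R)$. For $G=\hat C$ he transported Grothendieck's structure, and so
obtained a functor from special $\ld$-rings to special $\ld$-rings. The
subject of this paper is the question of which other groups have such a
structure.

The evidence from Burnside rings has been discouraging. Symmetric and
exterior powers of $G$-sets give $\ld$-operations on the Burnside ring
$\Omega(G)$ of a finite group. These have been studied in
\cite{K,Si,GMM,R}, and recently in \cite{BS}, but in general they are not
special. Hazewinkel's survey \cite{H} concludes that there seems to be no
good $\ld$-ring structure on Burnside rings. The failure of these particular
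operations does not exclude others, however. For Green algebras, Benson
\cite{Be} obtained a special structure by giving up exterior powers. For
Burnside rings, Blass \cite{Bl} found many endomorphisms which are natural in
the group. Here the group is fixed, and naturality refers to the coefficient
ring. Other aspects of the ring $\W_G(A)$ are studied in \cite{M}.

We say that $G$ {\it involves} a finite group $F$ if $F$ is a continuous
quotient of an open subgroup of $G$. Consider the following conditions.
\begin{itemize}
\item[(N)] $G$ is pronilpotent.
\item[(W)] There is no prime $p$ for which $G$ involves $C_p\wr C_p$.
\item[(C)] $\hat C$ is a continuous quotient of $G$.
\end{itemize}
Our main result (Theorem \ref{main}) says that $Nr_U$ can be made into a
functor with values in special $\ld$-rings, for all open subgroups $U$ of
$G$, if and only if (N) and (W) hold. The same is possible for the functors
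$\W_U$ on all commutative rings if and only if (N), (W) and (C) hold. Thus
Grothendieck's theorem extends to $\hat C^{\,d}$ and to many non-abelian
groups, with explicit Adams operations.

Condition (N) cannot be avoided even if naturality is dropped. We prove that
a finite group is nilpotent as soon as its Burnside ring has some special
$\ld$-ring structure (Theorem \ref{nilpotent}). For non-solvable groups this
uses two known consequences of the classification of finite simple groups.
Theorem \ref{main} does not depend on them.

Condition (W) comes from a count of the orbits on $(G/K)^p$. The wreath
product $C_p\wr C_p$ plays a similar part in Yoshida's transfer theorem
\cite{Y}, which we do not use. The same count shows that iterated wreath
products govern the nilpotence of the Frobenius map on $\W_G(A)/p$, and that
(W) is the exact condition for the existence of divided powers.

Our classification concerns a group together with its open subgroups. For a
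single group the answer is not complete: the case left open is that of
pronilpotent groups which involve some $C_p\wr C_p$ but have no such quotient
(Remark \ref{single}).

The plan of the paper is the following. Section \ref{prelim} fixes the
notation and recalls the results we need. Section \ref{powers} contains the
orbit count, and Section \ref{construction} the construction of the
$\ld$-operations. In Section \ref{lifts} we study Frobenius lifts on Burnside
rings of finite groups. Section \ref{classification} proves the main theorem,
and Section \ref{applications} gives the applications.

\section{PRELIMINARIES}\label{prelim}

Rings are commutative with identity, and torsion-free means torsion-free over
$\Z$. The letters $p,q$ denote primes.

\subsection{Special $\ld$-rings and Frobenius lifts}
A {\it Frobenius lift at $p$} on a ring $A$ is a ring endomorphism $\Psi$ with
$\Psi(x)\equiv x^p \pmod{pA}$ for all $x$. The Adams operation $\Psi^p$ of a
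special $\ld$-ring is such a lift. Conversely, we have the following.

\begin{thm}[Wilkerson \cite{W}]\label{wilkerson}
Let $A$ be a torsion-free ring with commuting Frobenius lifts $\Psi^p$, one
for each prime. Then $A$ has a unique special $\ld$-ring structure whose
$p$-th Adams operation is $\Psi^p$ for every $p$.
\end{thm}

By Newton's formulas, a ring homomorphism between two such rings which
commutes with all $\Psi^p$ is a $\ld$-homomorphism.

\subsection{Burnside rings}
Let $\cO(G)$ be the set of conjugacy classes of open subgroups of a profinite
group $G$. We write $H\sim K$ for conjugacy, and we use a subgroup to denote
its class. The ring $\hat\Omega(G)$ consists of the formal sums
$\sum_{K\in\cO(G)}a_K[G/K]$ with $a_K\in\Z$. The {\it mark}
$\ph_H:\hat\Omega(G)\to\Z$ is the ring homomorphism counting $H$-fixed
points. The number $\ph_H(G/K)$ is non-zero exactly when $H$ is subconjugate
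to $K$, and we then put $(K:H)=(G:H)/(G:K)$. Also
$\ph_K(G/K)=(N_G(K):K)$. Hence the table of marks is triangular, and an
element is determined by its marks.

For a finite group, $O^q(H)$ is the smallest normal subgroup of $H$ of
$q$-power index, and $O_q(H)$ is the largest normal $q$-subgroup.

\begin{thm}[Dress \cite{D}]\label{dress}
Let $G$ be finite. Every ring homomorphism $\Omega(G)\to\Z$ is a mark.
Moreover, $\ph_H\equiv\ph_K\pmod q$ if and only if $O^q(H)\sim O^q(K)$.
\end{thm}

Dress, Siebeneicher and Yoshida \cite{DSY} proved that if $G$ is finite and
$C$ is cyclic of the same order, there is a ring homomorphism
$\Omega(C)\to\Omega(G)$ under which $\ph_H$ pulls back to the mark of the
subgroup of $C$ of order $|H|$. Apply this to the transitive $C$-set with $d$
points, or take zero if $d\nmid|G|$, and pass to the limit. We obtain, for
every profinite $G$ and every $d\ge1$, an element $\alpha_d\in\hat\Omega(G)$
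with
\begin{equation}\label{FW}
\ph_H(\alpha_d)=\begin{cases}d&\text{if }d\mid(G:H),\\0&\text{otherwise.}\end{cases}
\end{equation}
By triangularity, $[G/L]$ can occur in $\alpha_d$ only if $d\mid(G:L)$.

\subsection{Witt-Burnside rings and necklace rings}
The set $\W_G(A)=A^{\cO(G)}$ has a unique ring structure, natural in $A$, for
which the maps
$$\Phi_H(x)=\sum_K\ph_H(G/K)\,x_K^{(K:H)}$$
are ring homomorphisms \cite{DS}. The sum is over the classes $K$ to which $H$
is subconjugate. The map $(\Phi_H)_H$ is injective if $A$ is torsion-free,
and bijective if $A$ is a $\Q$-algebra. Let $V_K(a)$ be the vector with $a$ in
position $K$ and zeros elsewhere. Then $x=\sum_KV_K(x_K)$. There is an
isomorphism $\W_G(\Z)\cong\hat\Omega(G)$ taking $V_K(1)$ to $[G/K]$ and
$\Phi_H$ to $\ph_H$.

For a special $\ld$-ring $R$, the necklace ring $Nr_G(R)$ of \cite{O} consists
of the formal sums $\sum_Kb_K[G/K]$ with $b_K\in R$, multiplied by the rule
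$$a[G/K]\cdot b[G/L]=\sum_{KgL}\Psi^{(K:Z)}(a)\Psi^{(L:Z)}(b)[G/Z],
\qquad Z=K\cap gLg^{-1}.$$
Thus $Nr_G(\Z)=\hat\Omega(G)$. The formula
$\tilde\ph_H(b[G/K])=\ph_H(G/K)\Psi^{(K:H)}(b)$ defines ring homomorphisms
$Nr_G(R)\to R$, which are jointly injective if $R$ is torsion-free.

Let $N$ be a closed normal subgroup. The sums supported on subgroups
containing $N$ form a subring, isomorphic to $Nr_{G/N}(R)$. The sums supported
on the other subgroups form an ideal. Hence $Nr_{G/N}$ is a natural retract of
$Nr_G$. In particular $\hat\Omega(G/N)$ is a retract of $\hat\Omega(G)$.

Both $\W_G(A)$ and $Nr_G(R)$ are the inverse limits of the corresponding rings
for the finite quotients of $G$, and infinite sums refer to this topology.
With torsion-free coefficients all these rings are torsion-free, so
divisibility by $p$ can be tested in the finite quotients. Consequently, if
$m$ is a power of $p$, the map $x\mapsto x^m$ is additive modulo $p$ on
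convergent infinite sums as well as on finite ones.

Finally, if $[G/K]^m=\sum_Lc_L[G/L]$, then
\begin{equation}\label{powerformula}
V_K(a)^m=\sum_Lc_LV_L\big(a^{m(K:L)}\big),\qquad
(b[G/K])^m=\sum_Lc_L\Psi^{(K:L)}(b^m)[G/L].
\end{equation}
To see this, apply $\Phi_H$ and $\tilde\ph_H$ in the universal cases.

\begin{df}
A {\it $\ld$-structure on $\W_G$} is a special $\ld$-ring structure on each
$\W_G(A)$ such that all ring homomorphisms induce $\ld$-homomorphisms. A
{\it $\ld$-structure on $Nr_G$} is defined in the same way, using special
$\ld$-rings and their $\ld$-homomorphisms as coefficients.
\end{df}

\begin{lem}\label{universal}
Let $F$ be $\W_G$ or $Nr_G$. Suppose that, for torsion-free $A$, the ring
$F(A)$ has commuting Frobenius lifts $\Psi^p$, natural in $A$. Then $F$ has a
$\ld$-structure which has these Adams operations for torsion-free $A$.
\end{lem}

\pf
As set-valued functors, $F$ and $F\times F$ are represented by objects $A_1$
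and $A_2$, which are free rings or free special $\ld$-rings. In either case
they are polynomial rings over $\Z$, so Theorem \ref{wilkerson} applies to
$F(A_1)$ and $F(A_2)$. Let $u\in F(A_1)$ be the universal element. Each
$x\in F(A)$ equals $F(f)(u)$ for a unique $f$, and we put
$\ld^n(x)=F(f)(\ld^n(u))$. These operations are natural, and they agree with
those of Theorem \ref{wilkerson} when $A$ is torsion-free. Every axiom of a
special $\ld$-ring is an identity in at most two elements. It holds in
$F(A_2)$, and therefore in every $F(A)$.
\qed

\section{POWERS OF TRANSITIVE $G$-SETS}\label{powers}

Let $P_n$ be a Sylow $p$-subgroup of the symmetric group on $p^n$ letters.
Then $P_{n+1}=C_p\wr P_n$, and in particular $P_2=C_p\wr C_p$.

\begin{prop}\label{orbit}
Let $n\ge1$ and $m=p^n$. Let $K$ be an open subgroup of $G$ such that $p$
divides $(N_G(K):K)$. If the coefficient of $[G/L]$ in $[G/K]^m$ is prime to
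$p$, then $N_G(L)/L$ contains a copy of $P_{n+1}$. Hence, if $G$ does not
involve $P_{n+1}$, then
$$[G/K]^m\in p\,\hat\Omega(G).$$
\end{prop}

\pf
The group $N_G(K)/K$ acts freely on $X=G/K$ by $G$-automorphisms. Choose a
subgroup $D$ of order $p$ in it. Then $E=D\wr P_n\cong P_{n+1}$ acts on $X^m$
by $G$-automorphisms, and its base group $D^m$ acts freely.

The $p$-group $E$ permutes the $G$-orbits in $X^m$ which are isomorphic to
$G/L$. Their number is prime to $p$, so $E$ preserves one of them. This gives
a homomorphism
$$E\longrightarrow{\rm Aut}_G(G/L)\cong N_G(L)/L.$$
Its kernel meets $D^m$ trivially, because $D^m$ acts freely. Both subgroups
are normal, so the kernel centralizes $D^m$. But $D^m$ is its own centralizer
in $E$. Hence the kernel is trivial.
\qed

\begin{prop}\label{sharp}
Let $n\ge1$ and $m=p^n$. Let $G=C_p\wr P_n$ act in the standard transitive way
on $X=\Z/p\times\{1,\dots,m\}$. Then the coefficient of $[G/1]$ in $[X]^m$ is
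prime to $p$.
\end{prop}

\pf
Call the sets $\Z/p\times\{i\}$ blocks. An $m$-tuple which misses a block is
fixed by the translations of that block. An $m$-tuple which meets every block
has trivial stabilizer. There are $m!\,p^m$ tuples of the second kind, and
$|G|=p^m|P_n|$. So the number of free orbits is $m!/|P_n|$, which is prime to
$p$.
\qed

If $G$ is pronilpotent, we write $G=\prod_pG_p$ for its Sylow decomposition.
Every open subgroup then decomposes as $K=\prod_pK_p$.

\begin{cor}\label{congruence}
If $G$ satisfies {\rm(N)} and {\rm(W)}, then for all $p$ and all open $K$,
\begin{equation}\label{F}
[G/K]^p\equiv\begin{cases}[G/K]&\text{if }K_p=G_p,\\0&\text{otherwise}\end{cases}
\pmod{p\,\hat\Omega(G)}.
\end{equation}
\end{cor}

\pf
If $K_p\ne G_p$, then $p$ divides $(N_G(K):K)$ and Proposition \ref{orbit}
applies. If $K_p=G_p$, then $G$ acts on $G/K$ through a finite group of order
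prime to $p$. The table of marks of this group has determinant prime to $p$,
and every mark of $[G/K]^p-[G/K]$ is divisible by $p$.
\qed

\section{CONSTRUCTION OF $\ld$-STRUCTURES}\label{construction}

In this section $G$ is a pronilpotent group for which Eq.~\eqref{F} holds for
all $p$ and $K$.

\subsection{Necklace rings}

\begin{thm}\label{Nrexists}
The functor $Nr_G$ has a $\ld$-structure such that, for torsion-free $R$,
$$\Psi^p\Big(\sum_Kb_K[G/K]\Big)=\sum_{K\supseteq G_p}\Psi^p(b_K)[G/K].$$
\end{thm}

\pf
The displayed map is the composite of the retraction onto $Nr_{G/G_p}(R)$ with
the map induced by $\Psi^p:R\to R$. So it is a natural ring endomorphism.
These maps commute for different primes. By Eqs.~\eqref{powerformula} and
\eqref{F}, the element $(b[G/K])^p$ is congruent modulo $p$ to $b^p[G/K]$ if
$K\supseteq G_p$, and to $0$ otherwise. Since $b^p\equiv\Psi^p(b)$ and the
$p$-th power is additive modulo $p$, the map is a Frobenius lift. Now apply
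Lemma \ref{universal}.
\qed

\subsection{Witt-Burnside rings}
Over an arbitrary ring there are no Adams operations on the coefficients. A
surjection $\chi:G\to\hat C$ will take their place. It restricts to
surjections $\chi_p:G_p\to\Z_p$, and we put
$$T_{p,j}=\chi_p^{-1}(p^j\Z_p)\qquad(j\ge0).$$
For an open subgroup $H$ with $(G_p:H_p)=p^a$, define
$$\sigma_p(H)=T_{p,a+1}\times\prod_{q\ne p}H_q.$$
The maps $\sigma_p$ are well defined on $\cO(G)$, they commute with one
another, and $(G:\sigma_p(H))=p\,(G:H)$.

\begin{thm}\label{Wexists}
For every continuous surjection $\chi:G\to\hat C$, the functor $\W_G$ has a
$\ld$-structure whose Adams operations satisfy
\begin{equation}\label{ghostadams}
\Phi_H\circ\Psi^p=\Phi_{\sigma_p(H)}\qquad(H\in\cO(G)).
\end{equation}
\end{thm}

\pf
Let $A$ be torsion-free and fix $p$. Write $G=G_p\times G'$, and likewise
$K=K_p\times K'$ and $H=H_p\times H'$. We first show that for each $K$ and each
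$r\in A$ there is an element $y_K(r)\in\W_G(A)$ with
\begin{equation}\label{yK}
\Phi_H(y_K(r))=\Phi_{\sigma_p(H)}(V_K(r))\ \text{ for all }H,\qquad
y_K(r)\equiv V_K(r)^p\pmod p.
\end{equation}
If $(G_p:H_p)=p^a$, the required value of $\Phi_H(y_K(r))$ is
\begin{equation}\label{value}
\ph_{T_{p,a+1}}(G_p/K_p)\;\ph_{H'}(G'/K')\;r^{\,p(G:H)/(G:K)},
\end{equation}
which is to be read as zero when one of the marks vanishes. There are three
cases.

(i) Suppose $K_p=G_p$. Then $y_K(r)=V_K(r^p)$ has the values \eqref{value}. It
is congruent to $V_K(r)^p$ by Eqs.~\eqref{powerformula} and \eqref{F}.

In the other two cases $V_K(r)^p\equiv0\pmod p$ by the same equations. So we
need $y_K(r)$ to be divisible by $p$.

(ii) Suppose $K_p$ is not one of the groups $T_{p,j}$. Then it contains none
of these normal subgroups. All the values \eqref{value} vanish, and we take
$y_K(r)=0$.

(iii) Suppose $K_p=T_{p,j}$ with $j\ge1$, and put $d=p^{j-1}$. The first factor
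in \eqref{value} is $pd$ if $d\mid p^a$, and is zero otherwise. So it equals
$p\,\ph_{H_p}(\alpha_d)$, where $\alpha_d=\sum_La_L[G_p/L]\in\hat\Omega(G_p)$
is given by Eq.~\eqref{FW}. Since $d\mid(G_p:L)$ whenever $a_L\ne0$, we may
define
$$y_K(r)=p\sum_La_L\,V_{L\times K'}\big(r^{(G_p:L)/d}\big).$$
On applying $\Phi_H$, each non-zero term contains $r$ with exponent
$$\frac{(G_p:L)}{d}\cdot\frac{(G:H)}{(G_p:L)(G':K')}=\frac{p\,(G:H)}{(G:K)}.$$
Hence $\Phi_H(y_K(r))$ is the value \eqref{value}. This proves
Eq.~\eqref{yK}.

Now let $x\in\W_G(A)$. For a given $H$, only finitely many $K$ have
$\Phi_H(y_K(x_K))\ne0$, since $\sigma_p(H)$ must be subconjugate to $K$. So in
each finite quotient only finitely many $y_K(x_K)$ have non-zero image, and we
may put $\Psi^p(x)=\sum_Ky_K(x_K)$. By Eq.~\eqref{yK} this satisfies
Eq.~\eqref{ghostadams}, and
$$\Psi^p(x)\equiv\sum_KV_K(x_K)^p\equiv x^p\pmod p.$$
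Because $(\Phi_H)_H$ is injective, Eq.~\eqref{ghostadams} shows that the maps
$\Psi^p$ are commuting natural ring endomorphisms. Lemma \ref{universal}
completes the proof.
\qed

\begin{exm}\rm
For $G=\hat C$ and $\chi={\rm id}$, the subgroup $\sigma_p(H)$ has index $p$ in
$H$. So $\Psi^p$ is the usual Frobenius operator, and we recover Grothendieck's
structure. The group $C_p\wr C_p$ is nilpotent of class $p$. Hence Theorem
\ref{Nrexists} applies to every pronilpotent group such that $G_p$ has class
less than $p$ for each $p$. This includes all abelian profinite groups. For
such a group $G$, Theorem \ref{Wexists} applies to $\hat C\times G$.
\end{exm}

\section{FROBENIUS LIFTS ON BURNSIDE RINGS}\label{lifts}

In this section $G$ is finite. Let $\Psi$ be a Frobenius lift at $p$ on
$\Omega(G)$. By Theorem \ref{dress} there is a map $\sigma:\cO(G)\to\cO(G)$
with
$$\ph_H\circ\Psi=\ph_{\sigma(H)}.$$
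This way of describing endomorphisms is the one used in \cite{Bl}. Note that
$\Psi$ yields a Frobenius lift on $\Omega(G/N)$ for every normal subgroup $N$,
since $\Omega(G/N)$ is a retract of $\Omega(G)$.

\subsection{Congruences for $\sigma$}

\begin{lem}\label{cong}
Let $H,K\le G$.

{\rm(a)} $O^p(\sigma(H))\sim O^p(H)$. In particular, $\sigma(H)$ is a $p$-group
if and only if $H$ is.

{\rm(b)} If $O^q(H)\sim O^q(K)$, then $O^q(\sigma(H))\sim O^q(\sigma(K))$.

{\rm(c)} If $n\ge1$ and $\ph_H\equiv\ph_K\pmod{p^n}$, then
$\ph_{\sigma(H)}\equiv\ph_{\sigma(K)}\pmod{p^{n+1}}$. In particular,
$\ph_{\sigma(H)}\equiv\ph_{\sigma(K)}\pmod{p^2}$ for all $p$-subgroups $H,K$.
\end{lem}

\pf
Write $\Psi(x)=x^p+p\delta(x)$. Then
$$\ph_{\sigma(H)}(x)=\ph_H(x)^p+p\,\ph_H(\delta(x)).$$
This gives (c), and also $\ph_{\sigma(H)}\equiv\ph_H\pmod p$, which is (a) by
Theorem \ref{dress}. For (b), compose the congruence
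$\ph_H\equiv\ph_K\pmod q$ with $\Psi$.
\qed

\begin{lem}\label{twofacts}\hfill

{\rm(a)} The $p$-group $\sigma(1)$ centralizes a Sylow $q$-subgroup of $G$ for
every $q\ne p$, and it lies in $O_p(G)$.

{\rm(b)} Let $P$ be a $p$-subgroup normalized by a $q$-subgroup $Q$, where
$q\ne p$. If $[P,Q]=P$, then $\sigma(P)$ contains a conjugate of $P$.
\end{lem}

\pf
(a) Let $Q$ be a Sylow $q$-subgroup. By Lemma \ref{cong},
$O^p(\sigma(Q))\sim Q$ and $O^q(\sigma(Q))\sim\sigma(1)$. These are normal
subgroups of $\sigma(Q)$ of coprime orders, so they commute. This proves the
first claim, and shows that $C_G(\sigma(1))$ has $p$-power index. Let $P$ be a
Sylow $p$-subgroup containing $\sigma(1)$. Then $G=C_G(\sigma(1))P$, so all
conjugates of $\sigma(1)$ lie in $P$.

(b) Put $H=PQ$. Then $O^p(H)=H$, so $\sigma(H)$ contains a conjugate of $H$,
and hence of $P$. This conjugate of $P$ lies in $O^q(\sigma(H))$. Since
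$O^q(H)=P=O^q(P)$, Lemma \ref{cong} gives
$O^q(\sigma(H))\sim O^q(\sigma(P))=\sigma(P)$.
\qed

\subsection{Nilpotency}
We use two facts about a non-abelian finite simple group $T$. Both rest on the
classification.
\begin{itemize}
\item[(S1)] For some prime $p$ dividing $|T|$, the Sylow $p$-subgroups of $T$
are cyclic \cite{KLST}. Such a prime is odd, by Burnside's transfer theorem.
\item[(S2)] If $p$ is an odd prime dividing $|T|$, then an automorphism of $T$
of $p$-power order which centralizes a Sylow $p$-subgroup is inner \cite{Gr}.
\end{itemize}

\begin{thm}\label{nilpotent}
If $\Omega(G)$ has a Frobenius lift at every prime, then $G$ is nilpotent. In
particular, the Burnside ring of a non-nilpotent finite group has no special
$\ld$-ring structure.
\end{thm}

\pf
The hypothesis passes to quotients. So suppose that $G$ is not nilpotent,
although all its proper quotients are. Then $G$ has a unique minimal normal
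subgroup $A$.

{\it Case 1: $A$ is an elementary abelian $p$-group.} Since $G/\Phi(G)$ is not
nilpotent, where $\Phi(G)$ is the Frattini subgroup, some maximal subgroup $M$
does not contain $A$. The groups $A\cap M$ and $C_M(A)$ are normal in $G$ and
do not contain $A$, so they are trivial. Thus $G=A\rtimes M$, where $M\ne1$ is
nilpotent and acts faithfully and irreducibly on $A$. The normal Sylow
$p$-subgroup of $M$ must act trivially, so $p\nmid|M|$.

Choose $Q\le Z(M)$ of prime order $q$. Irreducibility gives $C_A(Q)=1$ and
$[A,Q]=A$. Take a Frobenius lift at $p$. By Lemma \ref{twofacts}(b) we have
$\sigma(A)=A$. By Lemma \ref{twofacts}(a), $\sigma(1)$ lies in $A$ and
centralizes a conjugate of $Q$, so $\sigma(1)=1$. Lemma \ref{cong}(c) now gives
$\ph_A\equiv\ph_1\pmod{p^2}$. But if $K$ has index $p$ in $A$, then
$\ph_A(G/K)=0$ and $\ph_1(G/K)=p|M|$. This is a contradiction.

{\it Case 2: $A=T_1\times\dots\times T_k$, where the $T_i$ are copies of a
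non-abelian simple group $T$.} Here $C_G(A)=1$. Choose $p$ as in (S1), and take
a Frobenius lift at $p$. Since $O_p(G)=1$, Lemma \ref{twofacts}(a) gives
$\sigma(1)=1$.

Let $\mathcal S$ be the set of subgroups $H$ with $\sigma(H)=1$. It consists of
$p$-groups, contains the trivial group, and is closed under conjugation. The
element $\Psi([G/1])$ has mark $|G|$ on $\mathcal S$ and mark $0$ elsewhere.
Let $\mu$ be the M\"obius function of the subgroup lattice. The coefficient of
$[G/1]$ in any $z\in\Omega(G)$ is
\begin{equation}\label{c1}
c(z)=\frac1{|G|}\sum_{H\le G}\mu(1,H)\,\ph_H(z),
\end{equation}
the sum being over all subgroups. Hence
$c(\Psi([G/1]))=\sum_{H\in\mathcal S}\mu(1,H)$. This number is divisible by
$p$, because $[G/1]^p=|G|^{p-1}[G/1]$. For a $p$-group $H$ with $|H|>p$, the
number $\mu(1,H)$ is divisible by $p$. Therefore the number of subgroups of
order $p$ in $\mathcal S$ is congruent to $1$ modulo $p$. One of them, say
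$\langle g\rangle$, is then normalized by a Sylow $p$-subgroup $P$ of $G$. It
follows that $g\in Z(P)$.

The element $g$ centralizes the Sylow subgroups $P\cap T_i\ne1$, so it
normalizes each $T_i$. By (S2) it acts on $A$ as an inner automorphism. Since
$C_G(A)=1$, we get $g\in P\cap A=\prod_i(P\cap T_i)$.

By Burnside's transfer theorem, some $q$-element of $T$, with $q\ne p$,
normalizes a Sylow $p$-subgroup of $T$ and acts on it non-trivially. As that
subgroup is cyclic, the action is $x\mapsto x^a$ with $a\not\equiv1\pmod p$.
Choose such a $q$-element in each $T_i$, acting on $P\cap T_i$ with the same
exponent $a$, and let $y$ be their product. Then $y^{-1}gy=g^a$, so
$[\langle g\rangle,\langle y\rangle]=\langle g\rangle$. Lemma
\ref{twofacts}(b) contradicts $\sigma(\langle g\rangle)=1$.
\qed

\begin{rem}\label{solvable}\rm
If $G$ is solvable, only Case 1 occurs, and (S1), (S2) are not needed.
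\end{rem}

Since $Nr_G(\Z)=\Omega(G)$, Corollary \ref{congruence} and Theorems
\ref{Nrexists} and \ref{nilpotent} give the following.

\begin{cor}
Let $G$ be a finite group satisfying {\rm(W)}, for instance a group with
abelian Sylow subgroups. Then $\Omega(G)$ has a special $\ld$-ring structure if
and only if $G$ is nilpotent.
\end{cor}

\subsection{The wreath product}

\begin{prop}\label{wreath}
Let $G=C_p\wr C_p$. Then $\Omega(G)$ has no Frobenius lift at $p$ with
$(G:\sigma(G))\le p$.
\end{prop}

\pf
Suppose there is one. Let $B\cong C_p^{\,p}$ be the base group, and let $K$ be
the subgroup of $B$ on which the first coordinate vanishes. Then $G/K$ is the
set $X$ of Proposition \ref{sharp} for $n=1$. That proposition shows that
$\Psi([G/K])\ne0$. So there is a subgroup $H$ such that $S=\sigma(H)$ may be
taken inside $K$. By Lemma \ref{cong}(c),
\begin{equation}\label{Scong}
\ph_S\equiv\ph_{\sigma(G)}\pmod{p^2}.
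\end{equation}
We evaluate this congruence on three $G$-sets.

On $G/B$ the left side is $p$. Hence $\sigma(G)\le B$, and the assumption on
the index gives $\sigma(G)=B$.

On $G/K$ the right side is now $0$. The left side is $pe$, where $e$ is the
number of coordinates vanishing on $S$, and $1\le e\le p$. Hence $e=p$, that
is, $S=1$.

Finally, let $M\ne B$ be another maximal subgroup. Then $\ph_S(G/M)=p$, whereas
$\ph_B(G/M)=0$. This contradicts Eq.~\eqref{Scong}.
\qed

\begin{rem}\rm
The hypothesis on the index cannot be dropped. Let $G=C_2\wr C_2$, with centre
$Z$, and let $B$, $K$ be as above. The element
$\varepsilon=[G/1]-2[G/K]+2[G/B]$ has mark $4$ at $1$, $Z$, $B$ and mark $0$
elsewhere. So
$$\Psi^2(x)=\ph_Z(x)+\tfrac14\big(\ph_1(x)-\ph_Z(x)\big)\varepsilon$$
is a ring endomorphism of $\Omega(G)$. If $L$ is non-central of order $2$, then
$\Psi^2([G/L])=\varepsilon$ and $[G/L]^2=2[G/L]+[G/1]$. For all other proper
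subgroups $L$, both elements are divisible by $2$. Hence $\Psi^2$ is a
Frobenius lift. Together with $\Psi^q={\rm id}$ for odd $q$, it makes
$\Omega(G)$ a special $\ld$-ring.
\end{rem}

\section{THE CLASSIFICATION}\label{classification}

We return to profinite groups. The next two results show how naturality in the
coefficient ring supplies the hypothesis of Proposition \ref{wreath}.

\subsection{Consequences of naturality}

\begin{lem}\label{Wnatural}
Suppose that $\W_G$ has a $\ld$-structure, and fix $p$.

{\rm(a)} There is a map $\sigma:\cO(G)\to\cO(G)$ with
$\Phi_H\circ\Psi^p=\Phi_{\sigma(H)}$ and $(G:\sigma(H))=p\,(G:H)$.

{\rm(b)} $\Z_p$ is a continuous quotient of $G$.
\end{lem}

\pf
(a) By Yoneda's lemma, $\Phi_H\circ\Psi^p$ is given by an integral polynomial
in finitely many coordinates $x_K$. So it factors through a natural ring
homomorphism $\W_{G/N}(A)\to A$, for some open normal subgroup $N$. Over $\Q$
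we may rewrite the polynomial in the coordinates $\Phi_L$ with $L\supseteq N$,
in which the ring operations are componentwise. Being additive, it is linear.
Being multiplicative and unital, it is a single coordinate $\Phi_{\sigma(H)}$.
Evaluating on $V_G(t)\in\W_G(\Z[t])$ gives
$t^{(G:\sigma(H))}\equiv t^{p(G:H)}\pmod p$, which proves the formula for the
index.

(b) Take $A=\Z$ and put $S_n=\sigma^n(G)$, so that $(G:S_n)=p^n$. We have
$\ph_{S_1}\equiv\ph_{S_0}\pmod p$. The proof of Lemma \ref{cong}(c) applies to
$\hat\Omega(G)$, and gives by induction
$$\ph_{S_{n+1}}\equiv\ph_{S_n}\pmod{p^{n+1}}\qquad(n\ge0).$$
Let $n\ge1$. Then $(N_G(S_n):S_n)\equiv\ph_{S_{n-1}}(G/S_n)=0\pmod{p^n}$, so
$S_n$ is normal. Next, $\ph_{S_{n+1}}(G/S_n)\equiv p^n\pmod{p^{n+1}}$, so
$S_{n+1}\le S_n$. Finally, let $M\supseteq S_n$ be normal of index $p$ in $G$.
Then $\ph_{S_1}(G/M)\equiv\ph_{S_n}(G/M)=p\pmod{p^2}$, so $M=S_1$. Thus the
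$p$-group $G/S_n$ has a unique maximal subgroup and is cyclic. It follows that
$G/\bigcap_nS_n\cong\Z_p$.
\qed

\begin{prop}\label{descent}
Suppose that $Nr_G$ or $\W_G$ has a $\ld$-structure. Let $\bar G=G/N$ be a
finite continuous quotient. Then, for every $p$, the ring $\Omega(\bar G)$ has
a Frobenius lift at $p$ whose associated map $\bar\sigma$ satisfies
$(\bar G:\bar\sigma(\bar G))\le p$.
\end{prop}

\pf
For $\W_G$, compose $\Psi^p$ on $\W_G(\Z)=\hat\Omega(G)$ with the inclusion of
$\Omega(\bar G)$ and the retraction onto it. The result is a Frobenius lift
with $\bar\sigma(\bar G)=\sigma(G)N/N$, and Lemma \ref{Wnatural}(a) bounds the
index.

For $Nr_G$, the same composition gives a Frobenius lift $\Psi$ on
$Nr_{\bar G}(R)$, natural in $R$. Let $\bar\sigma$ be its associated map for
$R=\Z$, and put $S=\bar\sigma(\bar G)$ and $m=(\bar G:S)$. Consider the natural
ring homomorphism
$$\theta=\tilde\ph_{\bar G}\circ\Psi:Nr_{\bar G}(R)\to R.$$
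Give $\Z[t]$ and $\Z[s,t]$ the special $\ld$-ring structures for which
$\Psi^n$ raises the variables to the $n$-th power. Put
$f(t)=\theta(t[\bar G/\bar G])\in\Z[t]$. By naturality and multiplicativity,
$f(st)=f(s)f(t)$. Also $f(t)\equiv t^p\pmod p$. Hence $f(t)=t^p$.

By Eq.~\eqref{powerformula},
$$\big(t[\bar G/S]\big)^m=[\bar G/S]^m\cdot t[\bar G/\bar G].$$
Naturality for $\Z\to\Z[t]$ gives $\theta([\bar G/S])=\ph_S(\bar G/S)\ne0$.
Therefore
$$\theta\big(t[\bar G/S]\big)^m=\ph_S(\bar G/S)^m\,t^p.$$
Comparing degrees in $t$, we find that $m$ divides $p$.
\qed

\subsection{The main theorem}

\begin{thm}\label{main}
Let $G$ be a profinite group.

{\rm(a)} The functor $Nr_U$ has a $\ld$-structure for every open subgroup $U$
of $G$ if and only if $G$ is pronilpotent and involves $C_p\wr C_p$ for no
prime $p$.

{\rm(b)} The functor $\W_U$ has a $\ld$-structure for every open subgroup $U$
of $G$ if and only if $G$ satisfies the conditions in {\rm(a)} and has $\hat C$
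as a continuous quotient.
\end{thm}

\pf
Conditions (N), (W) and (C) pass to open subgroups. So sufficiency follows from
Corollary \ref{congruence} and Theorems \ref{Nrexists} and \ref{Wexists}.

Conversely, suppose that all $Nr_U$, or all $\W_U$, have $\ld$-structures. By
Proposition \ref{descent}, the Burnside ring of every finite group involved in
$G$ has, at every prime, a Frobenius lift satisfying the index bound.
Proposition \ref{wreath} then gives (W). If $G$ were not pronilpotent, it would
involve a minimal non-nilpotent finite group. Such a group is solvable by
Schmidt's theorem. This contradicts the solvable case of Theorem
\ref{nilpotent}, so (N) holds. In case (b), Lemma \ref{Wnatural}(b) shows that
each $G_p$ maps onto $\Z_p$. Hence $G=\prod_pG_p$ maps onto $\hat C$.
\qed

\begin{rem}\label{single}\rm
For a single group $G$, the results above show that a $\ld$-structure on $Nr_G$
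or $\W_G$ forces $G$ to be pronilpotent with no quotient $C_p\wr C_p$. On the
other hand, (W) itself is not necessary.

To see this, let $G$ be the central product of $C_2\wr C_2$ and $C_4$, of order
$16$. A subgroup $K$ is either normal or non-central of order $2$. In the first
case $[G/K]^2=(G:K)[G/K]$, and in the second $[G/K]^2=4[G/K]+2[G/1]$. So
Eq.~\eqref{F} holds, and $Nr_G$ has a $\ld$-structure by Theorem
\ref{Nrexists}. By Propositions \ref{wreath} and \ref{descent}, the subgroup
$C_2\wr C_2$ does not inherit this property. We have not determined whether
Eq.~\eqref{F} is necessary for a single group.
\end{rem}

\section{APPLICATIONS}\label{applications}

In this section $G$ is a pro-$p$ group. For an open subgroup $U$, let $I_U(A)$
be the kernel of $\Phi_U:\W_U(A)\to A$. It consists of the vectors with
$x_U=0$. For $U=\Z_p$ it is the image of the Verschiebung on the $p$-typical
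Witt vectors.

\subsection{Nilpotence of the Frobenius map}

\begin{thm}\label{exponent}
For $n\ge1$ the following are equivalent.

{\rm(a)} $G$ does not involve a Sylow $p$-subgroup of the symmetric group on
$p^{n+1}$ letters.

{\rm(b)} $x^{p^n}\in p\,I_U(A)$ for all open $U\le G$, all rings $A$ and all
$x\in I_U(A)$.

{\rm(c)} $x^{p^n}\in p\,\hat\Omega(U)$ for all open $U\le G$ and all
$x\in\hat\Omega(U)$ with $\ph_U(x)=0$.
\end{thm}

\pf
Put $m=p^n$ and assume (a). For (b) it suffices to treat the universal element
$x=\sum_{K\ne U}V_K(x_K)$ over $A=\Z[x_K:K\ne U]$. For $K\ne U$, the index
$(N_U(K):K)$ is divisible by $p$. So $V_K(x_K)^m$ is divisible by $p$, by
Proposition \ref{orbit} and Eq.~\eqref{powerformula}. Hence $x^m=py$ for some
$y$. Since $A$ is torsion-free, $\Phi_U(y)=0$. This proves (b).

Taking $A=\Z$ gives (c). Finally, if $U$ maps onto $P_{n+1}$, then the $U$-set
$X$ of Proposition \ref{sharp} violates (c).
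\qed

\subsection{Divided powers}
The divided powers on $I_{\Z_p}(A)$ are what make Witt vectors available as a
base for crystalline cohomology. They extend to other groups as follows.

\begin{cor}
The ideals $I_U(A)$, for all open $U\le G$ and all $\Z_{(p)}$-algebras $A$,
have divided power structures natural in $A$ if and only if $G$ does not
involve $C_p\wr C_p$.
\end{cor}

\pf
Suppose that $G$ does not involve $C_p\wr C_p$, and first let $A$ be a
torsion-free $\Z_{(p)}$-algebra. In a finite quotient of $U$, order the
subgroup classes by increasing index, and filter the Witt-Burnside ring by the
vanishing of initial coordinates. The successive quotients are copies of the
additive group of $A$. Hence integers prime to $p$ are invertible in $\W_U(A)$.

We claim that $x^k/k!\in I_U(A)$ for all $x\in I_U(A)$ and $k\ge1$. This is
clear for $k<p$. Otherwise write $k=k_0+pk_1$ with $0\le k_0<p$. Then $k!$ and
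$p^{k_1}k_1!$ differ by a unit of $\Z_{(p)}$. So $x^k/k!$ is a unit multiple of
$$x^{k_0}\,\frac{(x^p/p)^{k_1}}{k_1!}.$$
Since $x^p/p\in I_U(A)$ by Theorem \ref{exponent}, the claim follows by
induction on $k$. For an arbitrary $\Z_{(p)}$-algebra, define the divided
powers by specializing the universal element. The axioms are identities in
finitely many elements, so they follow from the torsion-free case.

Conversely, suppose that $U$ maps onto $P=C_p\wr C_p$ and that $I_U(\Z_{(p)})$
has divided powers. Let $X$ be the $P$-set of Proposition \ref{sharp} for
$n=1$. Then $[X]^p=py$ for some $y\in\W_P(\Z_{(p)})$. Replacing $\ph_H$ by
$\Phi_H$ in Eq.~\eqref{c1} defines an additive function $c$ on $\W_P(\Q)$. It
is a polynomial in the coordinates, with integer values at integer points. By
$p$-adic continuity, $c(y)\in\Z_{(p)}$. Thus $p$ divides $c([X]^p)$, contrary
to Proposition \ref{sharp}.
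\qed

\end{document}
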